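# Hitting minors on bounded treewidth graphs without flat walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baste, Sau, and Thilikos proved that, for every finite collection $\mathcal F$ of graphs, a smallest vertex set meeting all $\mathcal F$-minors of an $n$-vertex graph of treewidth $\mathsf{tw}$ can be computed in time $2^{O(\mathsf{tw}\log\mathsf{tw})}\cdot n$. Their proof combines a refined Flat Wall Theorem, homogeneous walls, rerouting in railed annuli, bidimensionality, and protrusion replacement. We give a short proof that uses none of these tools and no embedding. It rests on *tubes*: sequences of connected vertex sets, each of which separates its predecessor from its successor once a few apices are deleted. We show that a minor-free graph much larger than its boundary contains a long tube, and that a long tube can be shortened without changing which small minors occur. The only deep ingredient is the Unique Linkage Theorem, on which the original proof also relies. We apply it once.

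## 1 Introduction

Fix a finite non-empty collection $\mathcal F$ of non-empty graphs. The input of **$\mathcal F$-M-Deletion** is a graph and an integer, and the question is whether deleting at most that many vertices can leave a graph with no minor in $\mathcal F$. Vertex Cover, Feedback Vertex Set, and Vertex Planarization are special cases. We are interested in how the running time depends on the treewidth $\mathsf{tw}$ of the input. We take $\mathsf{tw}\ge2$ throughout, so that $\log\mathsf{tw}>0$.

**Previous work.** A dependence of $2^{O(\mathsf{tw}\log\mathsf{tw})}$ was obtained by Jansen, Lokshtanov, and Saurabh [14] for planarization, by Kociumaka and Pilipczuk [18] for deletion to bounded genus, and by Baste, Sau, and Thilikos [2] when $\mathcal F$ contains a planar graph. The last authors then settled the general case [5]. Under the Exponential Time Hypothesis their bound is tight for many collections [4]; see also the recent lower bounds of Lee, Sharma, and Wiederrecht [21]. Together with [3, 4], it gives a complexity dichotomy when $\mathcal F$ is a single connected graph.

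The heart of [5] is that a minor-free boundaried graph can be replaced by an equivalent one whose size is linear in its boundary. The proof finds a homogeneous flat wall [26], passes to a planar model of it, reroutes minors there using [12], and lifts the result back to obtain an irrelevant vertex. Bidimensionality then yields a treewidth modulator, and protrusion decomposition and replacement [17, 2] finish the argument. Later work has reused this theorem [24] and improved the bounds in its ingredients [9, 13]. We know of no other proof.

**Our results.** We give a new proof of the main theorem of [5].

**Theorem 1.** *For every finite non-empty collection $\mathcal F$ of non-empty graphs there is a constant $c_{\mathcal F}$ such that $\mathcal F$-M-Deletion can be solved in time $c_{\mathcal F}^{\mathsf{tw}\cdot\log\mathsf{tw}}\cdot n$ on $n$-vertex graphs of treewidth at most $\mathsf{tw}$.*

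Besides Menger's theorem and standard facts on tree decompositions, we use three classical results: Mader's density bound, the separator theorem for minor-free graphs, and the Unique Linkage Theorem. The known proofs of the last one do use walls. Like [5], we take it as a black box, and we need only its original form for a fixed number of paths. No lemma of [2, 3, 4, 5, 12, 26] is used.

Several ideas are borrowed. The plan of bounding representatives and running a dynamic program over them is that of [5], in the framework of [6]. Lemma 14 adapts the minimal-linkage and bramble argument of Golovach, Stamoulis, and Thilikos [12]. Lemma 15 is a non-planar counterpart of their combing lemma, and the word "rail" goes back to [15]. Switching between families of paths by Menger's theorem, while tracking the resulting permutations, is familiar from the study of rays in infinite graphs [7]. The pumping step follows Lagergren [20]. Lemma 6 is the argument of Lipton and Tarjan [22], and Lemma 11 is standard in kernelization [11, 17]. Section 4 was inspired by the counting argument of Burton and Keane [8].

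**Organization of the paper.** Section 2 outlines the proof and Section 3 contains preliminaries. Section 4 finds tubes and Section 5 shortens them. Section 6 bounds the representatives and gives the algorithm. Section 7 lists open questions, and the appendix estimates the constant.

## 2 Overview of the proof

Let $h\ge2$ bound the number of vertices of the graphs in $\mathcal F$. Two graphs with boundary $B$ are *equivalent* if, whatever is glued to them along $B$, the results have the same minors on at most $h$ vertices. A *representative* is a graph that cannot be replaced by a smaller equivalent one. Formal definitions are in Section 3.3.

Examples of tubes are the concentric cycles of a wall, the rungs of a ladder, and a family of components attached to the same few vertices. The first example is what the irrelevant vertex technique removes, and the other two are what protrusion replacement removes. We handle all of them together, in two independent steps.

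▶ **Large graphs contain tubes (Theorem 13).** We break a $K_h$-minor-free graph into small pieces at several scales. If there is no long tube, then almost every piece is surrounded by a connected set inside the piece of the next scale. Some vertex has this property at all scales, and the sets surrounding it give a tube after all.

▶ **Representatives contain no long tube (Theorem 16).** By the Unique Linkage Theorem, a model of a small minor can be chosen to cross a tube only boundedly often. By Menger's theorem, the crossing paths can be moved onto a fixed family of paths, the *rails*. This may permute them, but some consecutive permutations cancel. After two such moves, the middle of the tube behaves like a piece with a bounded boundary, and finiteness of the number of equivalence classes lets us remove a layer.

The two steps give the following statement, from which Theorem 1 follows by routine dynamic programming.

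**Theorem 2.** *For every $h$ there is a constant $c$ such that every $K_h$-minor-free representative with boundary $B$ has at most $c\cdot\max\{1,|B|\}$ vertices.*

## 3 Preliminaries

### 3.1 Basic definitions

Graphs are finite and simple. A vertex set is *connected* if it is non-empty and induces a connected graph. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. The integer $h\ge2$ is fixed, and hidden constants may depend on it. A *small graph* is a graph with at most $h$ vertices.

A *linkage* is a subgraph whose components are paths, possibly with a single vertex. The ends of these paths are its *terminals*. Two linkages are *equivalent* if their paths join the same pairs of terminals. A linkage in $G$ is *vital* if it contains every vertex of $G$ and no other linkage in $G$ is equivalent to it.

We use the standard fact that, given pairwise intersecting connected sets, every tree decomposition has a bag meeting all of them.

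### 3.2 Three classical results and two simple lemmas

**Proposition 3** (Mader [23]). *Every $K_h$-minor-free graph $G$ has at most $d\,|V(G)|$ edges, where $d=2^h$.*

**Proposition 4** (Alon, Seymour, and Thomas [1]). *Every $K_h$-minor-free graph on $n$ vertices has a set of at most $h^{3/2}\sqrt n$ vertices whose removal leaves components with at most $2n/3$ vertices each.*

**Proposition 5** (Unique Linkage Theorem; Robertson and Seymour [25], see also [16]). *There is a function $w$ such that every graph having a vital linkage with at most $p$ paths has treewidth at most $w(p)$.*

We set
$$k=3h^2\qquad\text{and}\qquad q=w(k+h)+1 .$$

**Lemma 6.** *Let $\varepsilon>0$ and $s(\varepsilon)=\lceil 36h^3/\varepsilon^2\rceil$. Every $K_h$-minor-free graph on $n$ vertices has a set of at most $\varepsilon n$ vertices whose removal leaves components with at most $s(\varepsilon)$ vertices each.*

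*Proof.* While some component has $n'>s(\varepsilon)$ vertices, apply Proposition 4 to it and charge $h^{3/2}/\sqrt{n'}$ to each of its vertices. The successive components containing a given vertex shrink by a factor of at least $3/2$. So its total charge is at most $h^{3/2}s(\varepsilon)^{-1/2}\sum_{i\ge0}(2/3)^{i/2}\le\varepsilon$. ∎

**Lemma 7.** *Let $a,b\ge1$, and let $f(i,j)\in\{0,\dots,b-1\}$ be defined for integers $0\le i<j\le a^b$. Suppose that $f(i,j)\le f(i',j')$ whenever $i\le i'<j'\le j$. Then there are $a+1$ indices such that $f$ takes the same value on all their pairs.*

*Proof.* Start with the interval $[0,a^b]$, and cut the current interval into $a$ equal parts. If $f$ has the same value on each part as on the interval, the ends of the parts are as required, by monotonicity. Otherwise move to a part on which $f$ is larger. There are at most $b-1$ moves. ∎

**Observation 8.** *If a small graph $H$ is a minor of $G$, then $G$ contains a subdivision of a graph $J$ that has $H$ as a minor and has at most $k$ vertices and at most $k$ edges.*

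Indeed, a minimal model of $H$ consists of at most $h$ disjoint trees and at most $\binom h2$ edges between them, and every leaf of a non-trivial tree is an end of such an edge. Suppress the vertices that have degree two in their tree and are not ends of such edges. In a subdivision of $J$, we call the vertices of $J$ *branch vertices*.

### 3.3 Boundaried graphs, tests, and representatives

A *boundaried graph* is a graph with a distinguished vertex set $B$, its *boundary*. If $G$ and $K$ both have boundary $B$, then $G\oplus K$ is their union, with their other vertices taken to be distinct. Two graphs $G_1,G_2$ with boundary $B$ are *equivalent* if $G_1\oplus K$ and $G_2\oplus K$ have the same small minors for every $K$ with boundary $B$. Taking $K$ to be the edgeless graph on $B$ shows that equivalent graphs have the same small minors.

A graph $G$ with boundary $B$ is a *representative* if no equivalent graph $G'$ with $G'[B]=G[B]$ has fewer vertices. Every boundaried graph is equivalent to a representative.

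A *test* is a graph with boundary $B$, at most $k$ other vertices, and at most $k+|B|$ edges. If $|B|\le t$ and $t\ge2$, there are $2^{O(t\log t)}$ tests.

**Lemma 9.** *If $G_1\oplus K$ and $G_2\oplus K$ have the same small minors for every test $K$, then $G_1$ and $G_2$ are equivalent. In particular, the number of equivalence classes with boundary $B$ is bounded by a function of $h$ and $|B|$.*

*Proof.* Suppose that a small graph $H$ is a minor of $G_1\oplus K$ but not of $G_2\oplus K$, for an arbitrary $K$. Take a subdivision $M$ of $J$ in $G_1\oplus K$ as in Observation 8. Delete from $K$ the edges and non-boundary vertices that are not in $M$. Then suppress the remaining non-boundary vertices that are not branch vertices, and call the result $K_0$.

The branch vertices and $B$ cut $M$ into at most $k+|B|$ paths with at least one edge, so $K_0$ is a test. The graph $G_1\oplus K_0$ still contains a subdivision of $J$, while $G_2\oplus K_0$ is a minor of $G_2\oplus K$. Hence $K_0$ distinguishes $G_1$ from $G_2$. ∎

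## 4 Tubes

We define tubes in Section 4.1, show in Section 4.2 what their absence implies at a single scale, and combine several scales in Section 4.3.

### 4.1 Tubes and rails

A *tube of length $m$* in a graph $G$ consists of an *apex set* $A\subseteq V(G)$ with $|A|<h$ and disjoint connected sets $V_1,\dots,V_m\subseteq V(G)\setminus A$, its *layers*, such that
$$N(V_i)\subseteq V_{i-1}\cup V_{i+1}\cup A\qquad\text{for }1<i<m .$$
Consecutive layers need not be adjacent. Any run of consecutive layers is again a tube. A tube *avoids* a set $Z$ if its layers are disjoint from $Z$; the apex set may meet $Z$.

A *rail* is a path formed by a non-empty subpath in $V_1$, followed by one in $V_2$, and so on up to $V_m$. A tube *with $r$ rails* is a tube together with $r$ disjoint rails.

**Observation 10.** *Let $|A|<h$, let $U\subseteq V(G)\setminus A$, and let $C_1,\dots,C_m$ be disjoint connected subsets of $U$. Suppose that, for $1<i<m$, every path of $G-A$ that starts in $C_i$ and avoids $C_{i-1}\cup C_{i+1}$ stays in $U$ and meets no $C_j$ with $j\ne i$. Then $G$ has a tube with apex set $A$ whose layers satisfy $C_i\subseteq V_i\subseteq U$.*

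*Proof.* Choose disjoint connected sets $V_i$ with $C_i\subseteq V_i\subseteq U$ whose union is maximal. Suppose that $1<i<m$ and that $V_i$ has a neighbor $u\notin V_{i-1}\cup V_{i+1}\cup A$. The hypothesis gives $u\in U$, so by maximality $u\in V_j$ for some $j$ with $|i-j|\ge2$. Then $V_i\cup V_j$ contains a forbidden path from $C_i$ to $C_j$. ∎

### 4.2 Enclosed sets

In this subsection $G$ is $K_h$-minor-free, $Z\subseteq V(G)$ is non-empty, and $\mathcal X$ is a family of disjoint connected sets in $G-Z$.

**Lemma 11.** *All but at most $d|Z|$ members $X$ of $\mathcal X$ have fewer than $h$ neighbors in $Z$, and among them $N(X)\cap Z$ takes $O(|Z|)$ different values.*

*Proof.* Start with the edgeless graph on $Z$ and consider the members $X$ in turn. If $N(X)\cap Z$ is not yet a clique, add one missing edge inside it. The final graph is a minor of $G$, so at most $d|Z|$ members added an edge. For every other member, $N(X)\cap Z$ is a clique of the final graph, and so has fewer than $h$ vertices. That graph is $2d$-degenerate, so it has at most $4^d|Z|+1$ cliques. ∎

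Let $X\in\mathcal X$, and let $D$ be the component of $G-Z$ containing it. We call $X$ *enclosed* if

1. $X$ has fewer than $h$ neighbors in $Z$, and
2. some connected set $Y\subseteq D\setminus X$ satisfies $N(D)\subseteq N(Y)$.

**Lemma 12.** *For every $m$ there is $\gamma=\gamma(h,m)\ge1$ such that, if $G$ has no tube of length $m$ avoiding $Z$, then all but at most $\gamma|Z|$ members of $\mathcal X$ are enclosed.*

*Proof.* Here hidden constants also depend on $m$. By Lemma 11, it suffices to count the members that violate condition 2.

Any $m$ components of $G-Z$ with the same neighborhood of size less than $h$ would form a tube. By Lemma 11, $G-Z$ therefore has $O(|Z|)$ components $D$. Contracting them and applying Proposition 3 gives $\sum_D|N(D)|=O(|Z|)$.

Below we contract edges of $G-Z$. This is harmless, because a tube that avoids $Z$ and has its apex set in $Z$ lifts back to $G$. First contract each member of $\mathcal X$ to a single vertex.

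In each component $D$, mark one neighbor of every vertex of $N(D)$, or an arbitrary vertex if $N(D)$ is empty. Take a minimal tree in $D$ containing its marked vertices, and let $T$ be the union of these trees. Let $U$ consist of the marked vertices and the vertices of degree at least three in $T$. All leaves of $T$ are marked, so $|U|=O(|Z|)$. The graph $T-U$ consists of $O(|Z|)$ paths, whose vertices have degree two in $T$.

A member of $\mathcal X$ outside $T$ satisfies condition 2, with $Y$ the tree of its component. A vertex $x$ of $T-U$ splits its tree into two subtrees. Call $x$ *separating* if no path of $G-Z-x$ joins them. If $x$ is not separating, it satisfies condition 2, with $Y$ the component of $G-Z-x$ containing both subtrees. So it remains to show that there are $O(|Z|)$ separating vertices.

Contract edges of $G-Z$ with exactly one end in $T$ until $T$ spans $G-Z$. Even now, no edge joins the two subtrees at a separating vertex. Consider $m$ consecutive subpaths $V_1,\dots,V_m$ of one path of $T-U$, each containing a separating vertex. For $1<i<m$, every edge of $G-Z$ leaving $V_i$ ends in $V_{i-1}\cup V_{i+1}$, since otherwise it would jump over a separating vertex of $V_{i-1}$ or $V_{i+1}$. As these subpaths do not form a tube, their union has at least $h$ neighbors in $Z$.

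By Lemma 11 there are at most $d|Z|$ disjoint such unions. A path with $y$ separating vertices contains $\lfloor y/m\rfloor$ of them, and there are $O(|Z|)$ paths. The bound follows. ∎

### 4.3 Finding a long tube

**Theorem 13.** *For every $m$ there is a constant $c=c(h,m)$ with the following property. If $G$ is $K_h$-minor-free, $B\subseteq V(G)$ is non-empty, and $|V(G)|>c|B|$, then $G$ has a tube of length $m$ avoiding $B$.*

*Proof.* Let $\gamma$ be as in Lemma 12, and set
$$\mu=(2m)^h,\qquad \varepsilon_0=\frac1{4(\mu+1)},\qquad \varepsilon_{i+1}=\frac{\varepsilon_i}{2\gamma\, s(\varepsilon_i)},\qquad c=\lceil 1/\varepsilon_\mu\rceil .$$
Let $n=|V(G)|>c|B|$, and suppose that there is no such tube.

*Choosing a vertex.* For $0\le i\le\mu$, let $Z_i$ be the union of $B$ and the sets given by Lemma 6 for $\varepsilon_i,\dots,\varepsilon_\mu$. Then $Z_0\supseteq\dots\supseteq Z_\mu\supseteq B$ and $|Z_i|\le3\varepsilon_in$. The components of $G-Z_i$ have at most $s(\varepsilon_i)$ vertices.

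For $i<\mu$, apply Lemma 12 to $Z_{i+1}$ and the family of components of $G-Z_i$. Those that are not enclosed cover at most $\gamma|Z_{i+1}|\,s(\varepsilon_i)\le3\varepsilon_0n$ vertices. Since $3(\mu+1)\varepsilon_0<1$, some vertex $v\notin Z_0$ lies in an enclosed component for every $i<\mu$.

Let $X_i$ be the component of $G-Z_i$ containing $v$. The sets $X_0\subseteq\dots\subseteq X_\mu$ are disjoint from $B$. For $i\ge1$ we have $|N(X_{i-1})\cap N(X_i)|<h$, and there is a connected set $Y_i\subseteq X_i\setminus X_{i-1}$ with $N(X_i)\subseteq N(Y_i)$.

*Choosing the apex set.* For $i<j$, put $A_{ij}=N(X_i)\cap N(X_j)$. A vertex of $A_{ij}$ belongs to $N(X_l)$ whenever $i\le l\le j$. So $A_{ij}\subseteq A_{i'j'}$ whenever $i\le i'<j'\le j$, and in particular $|A_{ij}|<h$. Lemma 7 gives $2m+1$ indices on whose pairs $|A_{ij}|$ is constant. By the inclusions, $A_{ij}$ is then the same set $A$ for all these pairs.

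Keep only these indices and rename them $1,\dots,2m+1$. The set $A$ is disjoint from every $X_i$. We still have $Y_i\subseteq X_i\setminus X_{i-1}$ for $i>1$, and now also $N(X_i)\setminus A\subseteq X_{i+1}$ for $i\le2m$.

*Building the tube.* For $1\le i\le m$, let
$$C_i=Y_{2i}\cup\big(N(X_{2i})\setminus A\big).$$
This is a connected subset of $X_{2i+1}\setminus X_{2i-1}$, so the sets $C_i$ are disjoint. Let $1<i<m$. A path of $G-A$ that starts in $C_i$ and avoids $C_{i-1}\cup C_{i+1}$ can neither enter $X_{2i-2}$ nor leave $X_{2i+2}$. It therefore meets neither $B$ nor any other $C_j$. Observation 10, with $U=V(G)\setminus(A\cup B)$, gives a tube of length $m$ avoiding $B$, a contradiction. ∎

## 5 Shortening a tube

We bound the number of times a linkage must cross a tube in Section 5.1, move the crossings onto rails in Section 5.2, and remove a layer in Section 5.3. No graph in this section needs to be minor-free.

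### 5.1 Linkages with few traversals

Let $V_1,\dots,V_m$ be a tube with empty apex set, and let $1<i<j<m$. An *$(i,j)$-traversal* of a linkage $L$ is a subpath of $L$ from $V_i$ to $V_j$ whose internal vertices lie in $V_{i+1}\cup\dots\cup V_{j-1}$. Distinct $(i,j)$-traversals share no edge and no internal vertex. Each contains an $(i',j')$-traversal whenever $i\le i'<j'\le j$. So the number of traversals can only increase when the interval shrinks.

**Lemma 14.** *Let $V_1,\dots,V_m$ be a tube with empty apex set in a graph $\Gamma$. Let $L$ be a linkage in $\Gamma$ with at most $k+h$ paths and no terminal in a layer. Then some equivalent linkage has at most $q$ $(i,j)$-traversals for all $1<i<j<m$ with $j-i\ge q+2$.*

*Proof.* We allow layers to be empty and use induction on $|V(\Gamma)|+|E(\Gamma)|$. Call an edge *inner* if its ends lie in the same layer. We may contract an inner edge, delete a non-inner edge, or delete a vertex incident with no inner edge. Each operation preserves the hypothesis on the layers. A linkage in the smaller graph lifts to one in $\Gamma$ with the same numbers of traversals. So we are done if some linkage equivalent to $L$ survives one of these operations.

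A linkage survives the contraction of an inner edge if it uses that edge or misses one of its ends. We may therefore assume that every linkage equivalent to $L$ contains all vertices and all non-inner edges, and no inner edge. Then $L$ is vital. By Proposition 5, $\Gamma$ has a tree decomposition whose bags have at most $q$ vertices.

Suppose that $j-i\ge q+2$ and that $L$ has more than $q$ $(i,j)$-traversals. Consider the sets $P\cup V_l$, where $P$ is the interior of such a traversal and $i<l<j$. They are connected and pairwise intersecting, so one bag meets them all. But that bag misses some $P$ and some $V_l$, a contradiction. ∎

### 5.2 Moving a model onto the rails

In a tube with rails, let $E_i$ be the set of edges between $V_i$ and $V_{i+1}$ that are not on the rails.

**Lemma 15.** *For every $m'$ there is $\ell=\ell(h,m')$ with the following property. Let $V_1,\dots,V_\ell$ be a tube with $r\le q$ rails in a graph $\Gamma$, and let $H$ be a small minor of $\Gamma$. Then at least one of the following holds:*

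1. *$H$ is a minor of $\Gamma-E_i$ for some $1\le i<\ell$;*
2. *$r<q$, and $\Gamma$ has a tube of length $m'$ with $r+1$ rails whose layers lie in $V_2\cup\dots\cup V_{\ell-1}$.*

*Proof.* Set
$$z=\max\{m',q!\},\qquad g=2q+2,\qquad \ell_0=g(2z+1)^{q+1}+3,\qquad \ell=4(k+h)\ell_0 .$$
Let $A$ be the apex set, and take a subdivision $M$ of $J$ as in Observation 8. Let $Q$ consist of $A$ and the branch vertices. Then $L=M-Q$ is a linkage with at most $k+h$ paths. Replacing $L$ by an equivalent linkage in $\Gamma-Q$ gives another subdivision of $J$.

At most $3(k+h)$ layers contain a vertex of $Q$ or a terminal of $L$. So some $\ell_0$ consecutive layers contain none. We work within these layers, and renumber them $V_1,\dots,V_{\ell_0}$. They form a tube with empty apex set in $\Gamma-Q$, so we may assume that $L$ satisfies the conclusion of Lemma 14.

*Straightening $L$.* Apply Lemma 7 to the numbers of traversals between the indices $2,\,2+g,\,2+2g,\dots,\ell_0-1$. We obtain indices $i_0<\dots<i_{2z+1}$, at least $g$ apart, and a number $p\le q$ such that $L$ has exactly $p$ traversals between any two of them.

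Let $S_1,\dots,S_p$ be the $(i_0,i_{2z+1})$-traversals, directed away from $V_{i_0}$. For each $a$, every $S_j$ contains an $(i_a,i_{a+1})$-traversal. By counting, it contains exactly one, and $L$ has no others. This has two consequences.

**(a)** After reaching $V_{i_{a+1}}$, the path $S_j$ never returns to $V_{i_a}$.

**(b)** Every vertex $u$ of $L$ in a layer with index in $[i_1,i_{2z}]$ lies on some $S_j$.

To see (b), follow $L$ from $u$ until it first reaches $V_{i_0}\cup V_{i_{2z+1}}$. It must do so, since no terminal lies in a layer. This subpath contains an $(i_0,i_1)$-traversal or an $(i_{2z},i_{2z+1})$-traversal. It thus shares an edge with some $S_j$, and so is contained in $S_j$.

For $1\le s\le z$, let $W_s$ be the union of the layers with index in $[i_{2s-1},i_{2s}]$. Let $S_j^s$ be the subpath of $S_j$ that starts at its first vertex in $V_{i_{2s-1}}$ and stops just before its first vertex in $V_{i_{2s+1}}$. Put
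$$C_s=W_s\cup V(S_1^s)\cup\dots\cup V(S_p^s).$$
By (a), $C_s$ lies in the layers strictly between $i_{2s-2}$ and $i_{2s+1}$, and $S_j$ meets $W_s$ only in $S_j^s$. Hence $C_1,\dots,C_z$ are disjoint. By (b), $L$ meets $C_s$ exactly in the disjoint paths $S_1^s,\dots,S_p^s$.

*Case $p>r$.* Then $r<q$. Each $C_s$ is connected, since every layer of $W_s$ meets $S_1^s$. Let $1<s<z$. A path of $\Gamma-A$ that starts in $C_s$ and avoids $C_{s-1}\cup C_{s+1}$ stays strictly between the layers $i_{2s-2}$ and $i_{2s+1}$. It therefore meets no other $C_{s'}$. Observation 10 extends $C_1,\dots,C_{m'}$ to a tube inside $V_2\cup\dots\cup V_{\ell_0-1}$. The paths $S_j^1S_j^2\cdots S_j^{m'}$ are $p\ge r+1$ disjoint rails of it. This is outcome 2.

*Case $p\le r$.* Fix $s$ and put $t_s=i_{2s-1}+q-1$. We claim that $\Gamma[C_s]-E_{t_s}$ has $p$ disjoint paths from the set of first vertices of $S_1^s,\dots,S_p^s$ to the set of their last vertices.

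Take any set of fewer than $p$ vertices. It misses some $S_j^s$ and some rail $R$. It also misses two layers $V_a,V_b\subseteq W_s$ with $a\le t_s<b$, since there are at least $q$ choices for each. Follow $S_j^s$ to its first vertex in $V_a$, move inside $V_a$ to $R$, and follow $R$ to $V_b$. Then move inside $V_b$ to the last vertex of $S_j^s$ in $V_b$, and follow $S_j^s$ to its end. This walk avoids the given set, and it passes between $V_{t_s}$ and $V_{t_s+1}$ only along $R$. The claim follows from Menger's theorem.

These $p$ paths define a permutation $\sigma_s$: the path starting at the first vertex of $S_j^s$ ends at the last vertex of $S^s_{\sigma_s(j)}$. Since $z\ge p!$, two of the $z+1$ products $\sigma_s\cdots\sigma_1$ with $0\le s\le z$ coincide. So $\sigma_{s'}\cdots\sigma_s$ is the identity for some $1\le s\le s'\le z$.

In each of $C_s,\dots,C_{s'}$, replace the old paths by the new ones. The result is a linkage in $\Gamma-Q$ that is equivalent to $L$ and uses no edge of $E_{t_s}$. No edge of $E_{t_s}$ is incident with $Q$, so $\Gamma-E_{t_s}$ contains a subdivision of $J$. This is outcome 1. ∎

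### 5.3 Removing a layer

**Theorem 16.** *There is $m_0=m_0(h)$ such that no representative has a tube of length $m_0$ avoiding its boundary.*

*Proof.* For $r=q,q-1,\dots,0$ in turn, we find $m_r$ such that no representative has a tube of length $m_r$ with $r$ rails that avoids its boundary. Put $m_{q+1}=1$. By Lemma 9, there is a bound $\beta$ on the number of equivalence classes for any boundary of size at most $2q+h$. Let $\ell=\ell(h,m_{r+1})$ be given by Lemma 15, and set $m=m_r=2\beta\ell+4$.

Suppose that a representative $G$ with boundary $B$ has such a tube $V_1,\dots,V_m$, with apex set $A$. For $1<i<j<m$, let
$$P_{i,j}=G[A\cup V_i\cup\dots\cup V_j].$$
Its boundary consists of $A$, the first vertex of each rail in $V_i$, and the last vertex of each rail in $V_j$. We identify the boundaries of all these graphs according to this description. If $i'\le i<j\le j'$, then contracting along the rails shows that $P_{i,j}\oplus K$ is a minor of $P_{i',j'}\oplus K$ for every $K$.

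Two of the $\beta+1$ graphs $P_{2+s\ell,\,m-1-s\ell}$ with $0\le s\le\beta$ are equivalent. Let $P_{i,j}$ be the smaller one. By the monotonicity just noted,
$$P_{i',j'}\text{ is equivalent to }P_{i,j}\quad\text{whenever } i-\ell\le i'\le i\text{ and } j\le j'\le j+\ell. \tag{$*$}$$

Obtain $G'$ from $G$ by deleting $V_{i-1}$ and joining, for each rail, its last vertex in $V_{i-2}$ to its first vertex in $V_i$. Then $G'$ has fewer vertices than $G$, and $G'[B]=G[B]$. We reach a contradiction by showing that $G'$ is equivalent to $G$.

Let $K$ have boundary $B$. Clearly $G'\oplus K$ is a minor of $\Gamma=G\oplus K$. Conversely, let $H$ be a small minor of $\Gamma$. Our tube avoids $B$, so it is a tube of $\Gamma$. Apply Lemma 15 first to $V_{i-\ell},\dots,V_{i-1}$ and then, in the resulting graph, to $V_{j+1},\dots,V_{j+\ell}$. Outcome 2 would give a tube of $G$ that avoids $B$ and contradicts the choice of $m_{r+1}$. So $H$ is a minor of $\Gamma-E_a-E_b$ for some $a,b$ with $i-\ell\le a\le i-2$ and $j<b<j+\ell$.

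In $\Gamma-E_a-E_b$, the subgraph $P_{a+1,b}$ is attached to the rest only through its boundary. We can thus write this graph as $P_{a+1,b}\oplus K'$. By $(*)$, $H$ is a minor of $P_{i,j}\oplus K'$.

The latter graph arises from $\Gamma$ by deleting the layers $V_{a+1},\dots,V_{i-1}$ and $V_{j+1},\dots,V_b$, and continuing each rail across each of the two gaps by a single edge. It is a minor of $G'\oplus K$, and hence so is $H$. ∎

## 6 Bounding the size of the representatives

*Proof of Theorem 2.* Take $m_0$ from Theorem 16 and $c=c(h,m_0)$ from Theorem 13. A $K_h$-minor-free graph with more than $c\cdot\max\{1,|B|\}$ vertices has a tube of length $m_0$ avoiding $B$. (If $B$ is empty, apply Theorem 13 to any single vertex.) Such a graph is not a representative. ∎

**The dynamic programming algorithm.** It remains to turn this bound into an algorithm.

*Proof of Theorem 1.* Choose $h\ge2$ so that all graphs in $\mathcal F$ are small. A graph with no minor in $\mathcal F$ is then $K_h$-minor-free.

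Compute a tree decomposition of the input $G$ of width at most $2\mathsf{tw}+1$, in time $2^{O(\mathsf{tw})}n$ [19]. Put $t=2\mathsf{tw}+2$. In time $t^{O(1)}n$, make it a nice tree decomposition with $O(tn)$ nodes and with empty bags at the root and the leaves [10, Chapter 7].

*Normal forms.* For a boundary $B$ with $|B|\le t$, list in a fixed order all boundaried graphs with at most $ct$ vertices and at most $dct$ edges. The list has $2^{O(t\log t)}$ entries. By Theorem 2 and Proposition 3, every $K_h$-minor-free graph with boundary $B$ is equivalent to an entry. Call the first such entry its *normal form*.

The small minors of a graph on $O(t)$ vertices can be found in time $2^{O(t)}$, by trying all choices of branch sets. By Lemma 9, the normal form of such a graph can therefore be computed in time $2^{O(t\log t)}$, by running every test on it and on every entry.

*Tables.* For a node $x$, let $X_x$ be its bag, and let $G_x$ be the subgraph induced by the bags of $x$ and its descendants. The table of $x$ contains the triple $(B,R,s)$ when $s$ is the least value of $|S\setminus X_x|$ over the sets $S\subseteq V(G_x)$ such that

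- $X_x\setminus S=B$,
- $G_x-S$ has no minor in $\mathcal F$, and
- $G_x-S$, with boundary $B$, has normal form $R$.

At a leaf, the only triple consists of the empty set, the empty graph, and $0$. At other nodes we generate triples from the tables of the children.

- **Introducing $v$.** From $(B,R,s)$, generate $(B,R,s)$ and $(B\cup\{v\},R^+,s)$. Here $R^+$ is $R$ together with $v$ and the edges of $G$ between $v$ and $B$.
- **Forgetting $v$.** From $(B,R,s)$, generate $(B\setminus\{v\},R,s)$ if $v\in B$, and $(B,R,s+1)$ otherwise.
- **Joining.** From $(B,R_1,s_1)$ and $(B,R_2,s_2)$, generate $(B,R_1\oplus R_2,s_1+s_2)$.

We then discard the triples whose graph has a minor in $\mathcal F$, replace the other graphs by their normal forms, and keep the least $s$ for each pair $(B,R)$.

All three operations respect equivalence, because gluing a graph to the result amounts to gluing some other graph to an operand. By induction, the tables are correct. The optimum is the least $s$ in the table of the root.

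Each table has $2^{O(t\log t)}$ entries, and every generated graph has $O(t)$ vertices. The total running time is $2^{O(t\log t)}\cdot n$. ∎

## 7 Further research

The Unique Linkage Theorem enters only through Lemma 14, and that lemma in turn serves only to bound how often a minor model crosses a tube. A direct proof of this bound would make the whole argument elementary.

Baste, Sau, and Thilikos [5] also ask whether Theorem 1 holds for topological minors. Their obstacle is that excluding a topological minor does not force flat walls. This suggests asking whether Theorem 13 holds for graphs that exclude only a topological minor. Our proof does not apply to them, since it needs small separators and the sparsity of all minors.

## References

1. N. Alon, P. Seymour, and R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3, 1990.
2. J. Baste, I. Sau, and D. M. Thilikos. Hitting minors on bounded treewidth graphs. I. General upper bounds. *SIAM J. Discrete Math.* 34, 2020.
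3. J. Baste, I. Sau, and D. M. Thilikos. Hitting minors on bounded treewidth graphs. II. Single-exponential algorithms. *Theoret. Comput. Sci.* 814, 2020.
4. J. Baste, I. Sau, and D. M. Thilikos. Hitting minors on bounded treewidth graphs. III. Lower bounds. *J. Comput. System Sci.* 109, 2020.
5. J. Baste, I. Sau, and D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. *SIAM J. Comput.* 52, 2023. arXiv:1907.04442.
6. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, and D. M. Thilikos. (Meta) Kernelization. *J. ACM* 63, 2016.
7. N. Bowler, C. Elbracht, J. Erde, J. P. Gollin, K. Heuer, M. Pitz, and M. Teegen. Ubiquity in graphs I and II. arXiv:1806.04008 and arXiv:1809.00602.
8. R. M. Burton and M. Keane. Density and uniqueness in percolation. *Comm. Math. Phys.* 121, 1989.
9. D. Cavallaro, M. Gorsky, S. Kreutzer, D. M. Thilikos, and S. Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. arXiv:2605.14902.
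10. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
11. J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. System Sci.* 84, 2017.
12. P. A. Golovach, G. Stamoulis, and D. M. Thilikos. Combing a linkage in an annulus. arXiv:2207.04798.
13. M. Gorsky, M. T. Seweryn, and S. Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882.
14. B. M. P. Jansen, D. Lokshtanov, and S. Saurabh. A near-optimal planarization algorithm. *SODA*, 2014.
15. M. Kamiński and D. M. Thilikos. Contraction checking in graphs on surfaces. *STACS*, 2012.
16. K. Kawarabayashi and P. Wollan. A shorter proof of the graph minor algorithm: the unique linkage theorem. *STOC*, 2010.
17. E. J. Kim, A. Langer, C. Paul, F. Reidl, P. Rossmanith, I. Sau, and S. Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. *ACM Trans. Algorithms* 12, 2016.
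18. T. Kociumaka and M. Pilipczuk. Deleting vertices to graphs of bounded genus. *Algorithmica* 81, 2019.
19. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. *FOCS*, 2021.
20. J. Lagergren. Upper bounds on the size of obstructions and intertwines. *J. Combin. Theory Ser. B* 73, 1998.
21. J. Lee, R. Sharma, and S. Wiederrecht. Hitting minors: stronger lower bounds. arXiv:2610.17664.
22. R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9, 1980.
23. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
24. L. Morelle, I. Sau, G. Stamoulis, and D. M. Thilikos. Faster parameterized algorithms for modification problems to minor-closed classes. arXiv:2210.02167.
25. N. Robertson and P. D. Seymour. Graph minors. XXI. Graphs with unique linkages. *J. Combin. Theory Ser. B* 99, 2009.
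26. I. Sau, G. Stamoulis, and D. M. Thilikos. A more accurate view of the Flat Wall Theorem. *J. Graph Theory*, 2024.

## Appendix: An estimate of the constant

In this appendix hidden constants are absolute. We may assume that $w(p)\ge p$, so that $q>k+h$.

- Counting tests gives $\log\beta=2^{O(q\log q)}$.
- Lemma 15 gives $\ell\le(m'+q!)^{O(q)}$. Hence $\log m_r\le O(q)\log m_{r+1}+2^{O(q\log q)}$, and so $\log m_0=2^{O(q\log q)}$.
- Lemma 12 holds with $\gamma=2^{O(d)}m^2$.
- In Theorem 13, $\log(1/\varepsilon_{i+1})\le3\log(1/\varepsilon_i)+O(\log(\gamma h))$, and there are $\mu=(2m_0)^h$ steps.

Together these give
$$c\le2^{2^{2^{2^{O(q\log q)}}}},$$
and $\log c_{\mathcal F}$ satisfies a bound of the same form. By [9], one can take $q=2^{h^{O(1)}}$. Thus $\log c_{\mathcal F}$ is at most five-fold exponential in a polynomial in $h$. With the same linkage function, the estimate in the appendix of [5] is six-fold exponential.
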